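\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\title[Nonexistence by a point reflection]{Nonexistence of large liquid drops\\ by a point reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Frank, Killip and Nam that the liquid drop energy has no minimizer of volume greater than $8$. We reflect the contents of a large ball through its center and integrate over the position of the center. Only the definition of the perimeter and basic integration theory are used.
\end{abstract}

\maketitle

In Gamow's liquid drop model \cite{Gamow}, a nucleus is a measurable set $\Omega\subset\R^3$ with energy
$$
\cE(\Omega)=\Per\Omega+\frac12\iint_{\Omega\times\Omega}\frac{\dd x\dd y}{|x-y|}\,.
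$$
The double integral is the electrostatic repulsion, and the surface tension is given by De Giorgi's perimeter
$$
\Per\Omega=\sup\Big\{\int_\Omega\Div F\dd x\,:\ F\in C^1_c(\R^3,\R^3),\ |F|\le1\Big\}.
$$
The question is for which volumes $A>0$ the infimum
$$
E(A)=\inf\{\cE(\Omega):\ |\Omega|=A\}
$$
is attained.

Kn\"upfer--Muratov \cite{KM} and Lu--Otto \cite{LO} proved that it is not attained for large $A$. Frank, Killip and Nam \cite{FKN}, drawing on \cite{LO,NV}, obtained the explicit range $A>8$, which Schulz \cite{Schulz} extended to $A\ge7.5$. Chodosh and Gianocca \cite{CG} have now established the sharp threshold $5(2-2^{2/3})/(2^{2/3}-1)\approx3.51$. Both improvements rely on the result of \cite{FKN} for $A>8$, and this is the result we reprove.

\bigskip

\noindent\textbf{Theorem} (Frank--Killip--Nam). \emph{The infimum $E(A)$ is not attained for any $A>8$.}

\bigskip

The simplest earlier proofs we know are that of \cite{FKN} and its variant in \cite[Section 4]{FN}. They cut a minimizer by a plane and separate the halves, by subadditivity of $E$ in \cite{FKN} and by a translation to infinity in \cite{FN}. They take the cost of the cut from the theory of sets of finite perimeter (see \cite[Theorem 16.3]{Maggi}), integrate over parallel planes, and then average over directions.

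We use a different competitor: the part of $\Omega$ inside a ball is reflected through the center of that ball. This preserves the volume exactly, and if the ball is large, the reflection itself separates the pieces. One integration over the center replaces the two integrations over planes, and the cost of the cut is read off from the definition of the perimeter. Thus we need no subadditivity, no average over directions and no geometric measure theory. The saving is in ingredients rather than in printed length, since the earlier proofs are very short once the cutting formula is granted.

We keep the central idea of \cite{FKN}, which is to average over cuts that separate $x$ from $y$ with a weight comparable to $|x-y|$. Integration over translates of a localization is familiar from the theory of Coulomb systems \cite{CLY}, and the use of a radial cutoff on a test field is standard; compare \cite[Section 5.7]{EG}.

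\begin{proof}
Splitting the integral at $|w-p|=|S|^{1/3}$ shows that, for every $p\in\R^3$ and every set $S$ of finite volume,
\begin{equation}\label{eq:potential}
\int_S\frac{\dd w}{|w-p|}\le(2\pi+1)\,|S|^{2/3}.
\end{equation}
In particular, all Coulomb energies below are finite.

Suppose that $\Omega$ attains $E(A)$, so that $\Per\Omega<\infty$. Fix $R>0$, let $B_R(z)$ be the open ball of radius $R$ about $z\in\R^3$, and put
$$
U_z=\Omega\cap B_R(z),\qquad W_z=\Omega\setminus B_R(z),\qquad \Omega_z=(2z-U_z)\cup W_z\,.
$$
The reflection $x\mapsto2z-x$ maps $B_R(z)$ onto itself, so the union is disjoint and $|\Omega_z|=A$.

We first bound the perimeter of $\Omega_z$. Choose radial, nonincreasing $C^1$ functions $\theta_n:\R^3\to[0,1]$ that vanish outside $B_R(0)$ and tend to $1$ at every point inside. In polar coordinates one sees that $\int|\nabla\theta_n|\le4\pi R^2$. By Fatou's lemma and Tonelli's theorem,
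\begin{equation}\label{eq:area}
a(z):=\liminf_{n\to\infty}\int_\Omega|\nabla\theta_n(x-z)|\dd x
\quad\text{satisfies}\quad
\int_{\R^3}a(z)\dd z\le4\pi R^2A\,.
\end{equation}
Let $F$ be admissible in the definition of the perimeter, and set $G(x)=-F(2z-x)$ and $\theta=\theta_n(\cdot-z)$. Then $\theta G+(1-\theta)F$ is admissible too. Since $|G-F|\le2$, the product rule gives
$$
\int_\Omega\big(\theta\Div G+(1-\theta)\Div F\big)\dd x\le\Per\Omega+2\int_\Omega|\nabla\theta|\dd x\,.
$$
As $\Div G(x)=(\Div F)(2z-x)$, the left side tends to $\int_{\Omega_z}\Div F\dd x$ when $n\to\infty$. Taking the supremum over $F$, we find
$$
\Per\Omega_z\le\Per\Omega+2a(z)\,.
$$

In the Coulomb energy, the reflection changes only the interaction between the two pieces. Hence $\cE(\Omega)\le\cE(\Omega_z)$ implies
$$
\iint_{U_z\times W_z}\frac{\dd x\dd y}{|x-y|}\le2a(z)+\iint_{U_z\times W_z}\frac{\dd x\dd y}{|2z-x-y|}\,.
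$$
Now integrate over $z\in\R^3$. For fixed $x,y\in\Omega$, write $z=x+Rw$ and $h=(y-x)/R$. Then $2z-x-y=R(2w-h)$, and $(x,y)\in U_z\times W_z$ exactly when $w$ lies in the crescent $C_h=B_1(0)\setminus B_1(h)$. Using Tonelli's theorem and \eqref{eq:area}, and dividing by $R^2$, we obtain
\begin{equation}\label{eq:main}
\iint_{\Omega\times\Omega}\frac{|C_h|}{|h|}\dd x\dd y
\le8\pi A+\iint_{\Omega\times\Omega}\bigg(\int_{C_h}\frac{\dd w}{|2w-h|}\bigg)\dd x\dd y\,.
\end{equation}

A line parallel to $h$ that meets $B_1(0)$ in a chord of length $\ell$ meets $C_h$ in a segment of length $\min\{\ell,|h|\}$. These lines are parametrized by a unit disc, so $|C_h|/|h|$ is at most $\pi$ and tends to $\pi$ as $h\to0$. By \eqref{eq:potential}, the inner integral on the right of \eqref{eq:main} is at most $4|C_h|^{2/3}$, which is bounded and tends to $0$ as $h\to0$. Letting $R\to\infty$ in \eqref{eq:main}, we conclude by dominated convergence that
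$$
\pi A^2\le8\pi A\,.
$$
A minimizer can therefore exist only if $A\le8$.
\end{proof}

\end{document}
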